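\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,urlcolor=blue,citecolor=blue]{hyperref}
\usepackage[margin=1.25in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cc}{\mathbf{C}}
\newcommand{\zz}{\mathbf{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Exp}[1]{\mathrm{e}^{#1}}
\newcommand{\dth}{\,\frac{\mathrm{d}\theta}{2\pi}}
\DeclareMathOperator{\tr}{tr}

\newcommand{\Hb}{\mathcal{H}_{\mathrm{B}}}
\newcommand{\Hs}{\mathcal{H}_{\mathrm{S}}}
\newcommand{\He}{\mathcal{H}_{\mathrm{E}}}
\newcommand{\Htot}{\mathcal{H}_{\mathrm{tot}}}
\newcommand{\Ttot}{T_{\mathrm{tot}}}
\newcommand{\Zbs}{Z_{\mathrm{BS}}}
\newcommand{\Zsb}{Z_{\mathrm{SB}}}
\newcommand{\fU}{\mathfrak{U}}
\newcommand{\fY}{\mathfrak{Y}}

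\title{A short proof of the entropy production formula\\ for fermionic walkers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Andr\'eys, Joye and Raqu\'epas expressed the entropy production rate of fermionic walkers driven by several reservoirs as an integral of relative entropies of matrices. We give a short, self-contained proof of their theorem. The relative entropy at time~$t$ is, up to a bounded term, a sum of~$t$ one-site contributions, and a single strong limit identifies their mean. No decay of correlations in the reservoirs is required.
\end{abstract}

\section{Introduction}

\subsection{Motivation}

A finite quantum system placed between reservoirs in different states is expected to produce entropy at a steady rate. In the approach of Jak\v{s}i\'c and Pillet~\cite{JP01}, this rate is the growth per unit time of the relative entropy of the evolved state with respect to the initial one. For free fermions it is given in terms of scattering data by a formula of Landauer--B\"uttiker type; see~\cite{AJPP07,Ne07} for Hamiltonian systems.

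For fermionic quantum walkers, which evolve in discrete time, the coupling to a reservoir was first studied in~\cite{HJ17,Ra20}. Andr\'eys, Joye and Raqu\'epas~\cite{AJR21} then treated several reservoirs. Their main theorem, Theorem~5.1 of~\cite{AJR21}, shows that the asymptotic entropy production rate exists, computes it, and says when it vanishes. Their proof starts from block formulas for the powers of the one-particle dynamics. It expands the relative entropy into four kinds of traces and evaluates each in a separate lemma, by counting indices in multiple series controlled by three absolute convergence estimates. Two further lemmas establish that the scattering matrix is unitary.

We know of no other proof in the literature. A possible alternative is to pass to the steady state, write the entropy production as a current, and apply the Landauer--B\"uttiker formula for unitary operators of~\cite{CNWZ14}. This moves the work into the stationary scattering theory behind that formula. The time-dependent derivation of~\cite{BSP14}, for Hamiltonian systems, rests instead on Mourre theory.

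The proof given here consists of two short lemmas and a Ces\`aro mean. One lemma states that the scattering operator for a finite time interval converges strongly; the unitarity of the scattering matrix is a by-product. The other writes a relative entropy as
\[
  S[VXV^*|X] = \tr\big[(V-\one)^*\,[V,\log X]\,X\big].
\]
We use this identity twice. Read from left to right on the whole system, it confines the trace to the sample and the~$t$ sites that have met it. Read from right to left in each Fourier fibre, it turns the limiting contribution of one site into the desired integral. We need no M{\o}ller operator, no steady state, no Szeg\H{o}-type theorem and no estimate on the matrix elements of the initial state or of its logarithm.

Several ingredients come from earlier work. The identity above is a rearrangement of the one-particle entropy balance in~\cite[Lemma~8.1]{AJR21}, and we prove it below. Writing the interaction picture as an ordered product is customary for repeated interaction systems~\cite{BJM14}. That transport during a time~$t$ is a Toeplitz problem on a window of length proportional to~$t$ is familiar from counting statistics; see e.g.~\cite{H+08}. That the ends of such a window are negligible is the principle behind Szeg\H{o}-type theorems, which are applied to relative entropies of translation-invariant quasifree states in~\cite{MHOF08,MM26}. Our contribution is to put the trace in a form for which strong convergence alone gives the limit.

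\subsection{Illustration}

Consider two chains of fermions, with momentum distributions $f_{\mathrm{L}}$ and $f_{\mathrm{R}}$, which move by one site per time step through a beam splitter of angle~$\alpha$. The sample is trivial. In the interaction picture, the evolution up to time~$t$ mixes the two chains on~$t$ consecutive sites and does nothing elsewhere.

If $f_{\mathrm{L}}$ and $f_{\mathrm{R}}$ are constant, the sites are uncorrelated, and the relative entropy is exactly~$t$ times that of one site. In general this additivity fails. The relative entropy can nevertheless be written as a sum of~$t$ terms, each depending only on the distances from a site to the two ends of the window. For most sites both ends are far away, and the term is close to its value for an infinite window. Theorem~\ref{thm:main} identifies this value as
\[
  \sigma^+ = \sin^2\alpha \int_0^{2\pi} \big(f_{\mathrm{L}}(\theta)-f_{\mathrm{R}}(\theta)\big)
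  \log\frac{f_{\mathrm{L}}(\theta)(1-f_{\mathrm{R}}(\theta))}{f_{\mathrm{R}}(\theta)(1-f_{\mathrm{L}}(\theta))}\dth .
\]
A nontrivial sample delays the walkers that cross it, but the same picture applies.

\subsection{Structure of the paper}

Section~\ref{sec:setup} recalls the model of~\cite{AJR21}, and Section~\ref{sec:scat} contains the strong limit. The theorem is stated in Section~\ref{sec:ep} and proved in Section~\ref{sec:proof}.

\section{The setup}
\label{sec:setup}

\subsection{The spaces and one-particle dynamics}

Fix finite-dimensional Hilbert spaces $\Hb$ and $\Hs$, a unitary~$U$ on~$\Hb$, and a unitary
\[
  Z = \begin{pmatrix} C & \Zbs \\ \Zsb & M \end{pmatrix}
\]
on $\Hb\oplus\Hs$. The sample is described by~$\Hs$ and the environment by $\He := \ell^2(\zz)\otimes\Hb$. We view both as subspaces of $\Htot := \He\oplus\Hs$. With $S\delta_n = \delta_{n-1}$ the shift on~$\ell^2(\zz)$, the free dynamics is
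\[
  F := (S\otimes U)\oplus\one .
\]
We identify $\Hb$ with the $n$-th site of the environment through the isometry
\[
  e_n : \Hb\to\He, \qquad e_n\psi := \delta_n\otimes U^{-n}\psi,
\]
chosen so that $Fe_n = e_{n-1}$.

Let $Z_n$ be the unitary on $\Htot$ which acts as~$Z$ on the $n$-th site and the sample,
\begin{equation}\label{eq:Zn}
  Z_n(e_n\psi+\phi) = e_n(C\psi+\Zbs\phi) + (\Zsb\psi+M\phi)
  \qquad (\psi\in\Hb,\ \phi\in\Hs),
\end{equation}
and as the identity on all other sites. One step of the coupled dynamics is $\fU := FZ_0$. Since $FZ_nF^{-1} = Z_{n-1}$, the evolution in the interaction picture is
\begin{equation}\label{eq:Omega}
  \Omega_t := \fU^tF^{-t} = Z_{-1}Z_{-2}\dotsm Z_{-t} \qquad (t\geq 1).
\end{equation}
In particular, $\Omega_t-\one$ vanishes on every site outside $\{-t,\dotsc,-1\}$, and so has finite rank. The next condition says that a walker eventually leaves the sample.

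\begin{description}
  \item[Assumption (Sp)] Every eigenvalue of~$M$ has modulus less than~$1$.
\end{description}

\subsection{The initial state}

The many-body system starts in a gauge-invariant quasifree state, and its state remains of this kind under the second quantization of~$\fU$. Only the symbols (two-point functions) of these states enter the theorem.

\begin{description}
  \item[Assumption (IC$'$)] The initial symbol is $\Ttot(0) = T\oplus\Delta$ on $\He\oplus\Hs$, where $T$ commutes with $S\otimes U$, and $\epsilon\one\leq T\oplus\Delta\leq(1-\epsilon)\one$ for some $\epsilon>0$.
\end{description}
As $\Ttot(0)$ commutes with~$F$, the symbol at time~$t$ is
\[
  \Ttot(t) := \fU^t\,\Ttot(0)\,\fU^{-t} = \Omega_t\Ttot(0)\Omega_t^* .
\]

\subsection{Fourier representation}
\label{ssec:Fourier}

The map $e_n\psi\mapsto\Exp{-\ii n\theta}\psi$ extends to a unitary from $\He$ onto $L^2([0,2\pi],\frac{\mathrm{d}\theta}{2\pi};\Hb)$, under which $S\otimes U$ becomes multiplication by~$\Exp{\ii\theta}$. We use the textbook description of translation-invariant operators: a bounded operator~$R$ on~$\He$ commutes with $S\otimes U$ if and only if it becomes multiplication by a bounded measurable matrix-valued function~$\hat R$. The correspondence $R\mapsto\hat R$ is linear and isometric and respects products and adjoints, hence also the continuous functional calculus. Taking matrix elements gives
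\begin{equation}\label{eq:coeff}
  e_0^*Re_l = \int_0^{2\pi}\Exp{-\ii l\theta}\hat R(\theta)\dth .
\end{equation}
As in~\cite{AJR21}, the function associated with~$T$ is denoted by
\[
  \hat\Xi(\theta) = \sum_{l\in\zz}\Exp{\ii l\theta}\,\Xi_l,
  \qquad
  \Xi_l := e_0^*Te_l = (\delta_0^*\otimes\one)T(\delta_l\otimes\one)U^{-l},
\]
where the series converges in~$L^2$. We have $\epsilon\one\leq\hat\Xi(\theta)\leq(1-\epsilon)\one$ almost everywhere.

\section{Scattering}
\label{sec:scat}

Put $Y_0 := C$ and $Y_l := \Zbs M^{l-1}\Zsb$ for $l\geq1$. Under Assumption~(Sp), $\|M^k\Zsb\|$ decays exponentially in~$k$, so the scattering matrix
\[
  \hat\fY(\theta) := \sum_{l\geq0}\Exp{-\ii l\theta}\,Y_l
\]
is continuous in~$\theta$. The corresponding bounded operator~$\fY$ on~$\He$ is given by $\fY e_m = \sum_{l\geq0}e_{m+l}Y_l$. Its finite-time counterparts are the unitaries
\[
  V_{a,b} := Z_aZ_{a-1}\dotsm Z_{-b} \qquad (a,b\geq0)
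\]
on $\Htot$. They describe $\Omega_t$ as seen from a site~$-n$ of its window: by~\eqref{eq:Omega},
\begin{equation}\label{eq:recentre}
  F^{-n}\,\Omega_t\,F^{n} = V_{n-1,\,t-n} \qquad (1\leq n\leq t).
\end{equation}

\begin{lemma}\label{lem:strong}
  Under Assumption~\textnormal{(Sp)}, we have $\|V_{a,b}v-\fY v\|\to0$ as $\min\{a,b\}\to\infty$, for every $v\in\He$. Moreover, $\hat\fY(\theta)$ is unitary for every~$\theta$.
\end{lemma}

\begin{proof}
  Let $-b\leq m\leq a$ and $\psi\in\Hb$. The factors $Z_n$ with $n<m$ fix $e_m\psi$. Applying $Z_m,\dotsc,Z_a$ in turn, we get from~\eqref{eq:Zn}
  \[
    V_{a,b}\,e_m\psi = \sum_{l=0}^{a-m}e_{m+l}Y_l\psi + M^{a-m}\Zsb\psi ,
  \]
  which tends to $\fY e_m\psi$ as $a\to\infty$. The vectors $e_m\psi$ span a dense subspace of~$\He$ and the operators are uniformly bounded, so the convergence holds on all of~$\He$.

  As a strong limit of isometries, $\fY$ is an isometry. Hence $\hat\fY(\theta)^*\hat\fY(\theta)=\one$ for almost every~$\theta$, and for every~$\theta$ by continuity. An isometry of the finite-dimensional space~$\Hb$ is unitary.
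\end{proof}

\section{Entropy production}
\label{sec:ep}

For bounded positive operators $A$ and $B$ with bounded inverses, we write
\[
  S[A|B] := \tr\big[A(\log A-\log B)\big]
\]
whenever the operator in brackets is trace class. Following~\cite{AJR21}, the mean entropy production rate up to time $t\geq1$ is
\[
  \sigma(t) := \frac1t\Big(S\big[\Ttot(t)\big|\Ttot(0)\big] + S\big[\one-\Ttot(t)\big|\one-\Ttot(0)\big]\Big).
\]

\begin{theorem}[Andr\'eys--Joye--Raqu\'epas]\label{thm:main}
  Let Assumption~\textnormal{(IC$'$)} hold. For every $t\geq1$, the operator $\Ttot(t)-\Ttot(0)$ has finite rank and $\sigma(t)$ is well defined. If Assumption~\textnormal{(Sp)} also holds, then $\sigma(t)$ converges as $t\to\infty$ to
  \begin{multline}\label{eq:main}
    \sigma^+ = \int_0^{2\pi} S\big[\hat\fY(\theta)\hat\Xi(\theta)\hat\fY(\theta)^*\,\big|\,\hat\Xi(\theta)\big]\dth \\
    + \int_0^{2\pi} S\big[\one-\hat\fY(\theta)\hat\Xi(\theta)\hat\fY(\theta)^*\,\big|\,\one-\hat\Xi(\theta)\big]\dth .
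  \end{multline}
  This limit is nonnegative. It is zero if and only if $\hat\fY(\theta)\hat\Xi(\theta)\hat\fY(\theta)^* = \hat\Xi(\theta)$ for almost every~$\theta$.
\end{theorem}

The following two remarks concern the hypotheses and are not used in the proof.

\begin{remark}
  Assumption~(IC$'$) is Assumption~(IC+) of~\cite{AJR21} with the condition $\sum_l|l|\,\|\Xi_l\|<\infty$ removed. In~(IC+), the inequalities keeping the initial symbol away from $0$ and~$\one$ are displayed only for~$T$, but the definition of~$\sigma(t)$ there requires them for~$\Delta$ too. They cannot be omitted. If $\Hb=\Hs=\cc$, $T=\frac12\one$ and $Z$ swaps the two summands, then $\sigma(1)=(\frac12-\Delta)\log\frac{1-\Delta}{\Delta}$, which is infinite for $\Delta\in\{0,1\}$.
\end{remark}

\begin{remark}
  The theorem remains true without Assumption~(Sp). We use that assumption only for the exponential decay of $\|M^k\Zsb\|$, and this decay is automatic. Indeed, if $M\phi=\lambda\phi$ with $|\lambda|=1$, then $\|\Zbs\phi\|^2=\|\phi\|^2-\|M\phi\|^2=0$, so $Z\phi=\lambda\phi$. Let $\mathcal{K}$ be the orthogonal complement in~$\Hs$ of all such vectors. The unitary~$Z$ preserves $\Hb\oplus\mathcal{K}$, so $\Zsb\Hb\subseteq\mathcal{K}$ and $M\mathcal{K}\subseteq\mathcal{K}$. On~$\mathcal{K}$, the contraction~$M$ has no eigenvalue of modulus~$1$, so its powers decay exponentially.
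\end{remark}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

For a unitary~$V$ and an operator~$X$ with $\epsilon\one\leq X\leq\one$ on the same Hilbert space, set
\[
  q(V,X) := (V-\one)^*\,[V,\log X]\,X .
\]
Note that $\|q(V,X)\|\leq\kappa := 4\log(1/\epsilon)$.

\begin{lemma}\label{lem:trace}
  If $V-\one$ has finite rank, then so do $VXV^*-X$ and $\log(VXV^*)-\log X$, and
  \[
    S[VXV^*|X] = \tr q(V,X).
  \]
\end{lemma}

\begin{proof}
  For any bounded~$R$, the commutator $[V,R]=[V-\one,R]$ has finite rank, and so does $VRV^*-R=[V,R]V^*$. The first claim follows on taking $R=X$ and $R=L:=\log X$. By cyclicity of the trace,
  \[
    S[VXV^*|X] = \tr\big(VXV^*[V,L]V^*\big) = \tr\big(V^*[V,L]X\big) = \tr q(V,X) + \tr\big([V,L]X\big).
  \]
  Since $X$ commutes with~$L$, we have $[V,L]X=[(V-\one)X,L]$. This is the commutator of a finite-rank operator with a bounded one, so its trace is zero.
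\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Let $X:=T\oplus\Delta$. Lemma~\ref{lem:trace} with $V=\Omega_t$, applied to~$X$ and to~$\one-X$, gives the assertions for finite~$t$. Now assume~(Sp). Since $\one-X$ also satisfies~(IC$'$), formula~\eqref{eq:main} will follow if we show that $t^{-1}S[\Omega_tX\Omega_t^*|X]$ converges to the first of its two integrals.

  \medskip\noindent\emph{A sum over sites.}
  We compute $\tr q(\Omega_t,X)$ in an orthonormal basis adapted to the sites and the sample. The sites outside $\{-t,\dotsc,-1\}$ contribute nothing, because of the factor $(\Omega_t-\one)^*$. The sample contributes a number~$r_t$ with $|r_t|\leq\kappa\dim\Hs$. For $1\leq n\leq t$, the relations $e_{-n}=F^ne_0$, $[F,X]=0$ and~\eqref{eq:recentre} give
  \[
    e_{-n}^*\,q(\Omega_t,X)\,e_{-n} = e_0^*\,q(V_{n-1,\,t-n},X)\,e_0 .
  \]
  Hence, by Lemma~\ref{lem:trace},
  \begin{equation}\label{eq:sum}
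    S[\Omega_tX\Omega_t^*|X] = r_t+\sum_{n=1}^t s_{n-1,\,t-n},
    \qquad
    s_{a,b} := \tr\big[e_0^*\,q(V_{a,b},X)\,e_0\big].
  \end{equation}

  \medskip\noindent\emph{The limit at one site.}
  For $v\in\He$ we have
  \[
    \langle v,q(V_{a,b},X)v\rangle
    = \big\langle V_{a,b}v-v,\; V_{a,b}(T\log T)v-(\log X)V_{a,b}Tv\big\rangle .
  \]
  Here $V_{a,b}$ acts on three fixed vectors of~$\He$. By Lemma~\ref{lem:strong}, and because $\log X=\log T$ on~$\He$, the right-hand side tends to $\langle v,q(\fY,T)v\rangle$ as $\min\{a,b\}\to\infty$. Summing over an orthonormal basis of the site~$0$, we find that $s_{a,b}$ tends to
  \begin{align*}
    s := \tr\big[e_0^*\,q(\fY,T)\,e_0\big]
      &= \int_0^{2\pi}\tr q\big(\hat\fY(\theta),\hat\Xi(\theta)\big)\dth \\
      &= \int_0^{2\pi}S\big[\hat\fY(\theta)\hat\Xi(\theta)\hat\fY(\theta)^*\,\big|\,\hat\Xi(\theta)\big]\dth .
  \end{align*}
  The first line is~\eqref{eq:coeff} with $l=0$. The second is Lemma~\ref{lem:trace} on the finite-dimensional space~$\Hb$, with the unitary $V=\hat\fY(\theta)$.

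  \medskip\noindent\emph{The mean.}
  Fix $N\geq1$. At most $2N$ terms of the sum in~\eqref{eq:sum} have $\min\{n-1,t-n\}<N$, and $|s_{a,b}|\leq\kappa\dim\Hb$ for all $a$ and~$b$. Therefore
  \[
    \limsup_{t\to\infty}\Big|\frac1t\,S[\Omega_tX\Omega_t^*|X]-s\Big| \leq \sup_{a,b\geq N}|s_{a,b}-s| .
  \]
  Letting $N\to\infty$ proves~\eqref{eq:main}.

  \medskip\noindent\emph{The sign.}
  Each integrand in~\eqref{eq:main} has the form $S[A|B]$ for positive definite matrices with $\tr A=\tr B$. We recall the standard proof of Klein's inequality. If $(u_i)$ and $(w_j)$ are orthonormal eigenbases of $A$ and~$B$, with eigenvalues $(x_i)$ and~$(y_j)$, then
  \[
    S[A|B] = \sum_{i,j}|\langle u_i,w_j\rangle|^2\Big(x_i\log\frac{x_i}{y_j}-x_i+y_j\Big).
  \]
  The expression in parentheses is nonnegative and vanishes only for $x_i=y_j$. Thus $S[A|B]\geq0$, with equality exactly when $\langle u_i,(A-B)w_j\rangle=(x_i-y_j)\langle u_i,w_j\rangle$ vanishes for all $i$ and~$j$, that is, when $A=B$. It follows that $\sigma^+\geq0$, with equality if and only if $\hat\fY\hat\Xi\hat\fY^*=\hat\Xi$ almost everywhere.
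\end{proof}

\end{document}
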